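\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{{\bf k}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Ham}{\mathsf{H}}
\newcommand{\Con}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Growth of identities of the Lie algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We count, on the logarithmic scale, the linearly independent Lie polynomials in vector fields on an $n$-dimensional space. We prove that the PI-exponent exists for each of the simple Lie algebras $W_n$, $S_n$, $H_n$, $K_n$ of Cartan type, and we find its value. For $W_n$ it equals $(n+1)^{n+1}/n^{n-1}$. We also determine the growth of the Lie algebra generated by $r$ generic vector fields in any dimension, extending the results of Kirillov, Kontsevich and Molev for the line.
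\end{abstract}

\section{Introduction}

In 1983 Kirillov and Kontsevich found that two generic vector fields on the line generate a Lie algebra of intermediate growth: the logarithm of the dimension of its $m$-th component is asymptotic to $\pi\sqrt{2m/3}$ (\cite{KK}, see also \cite{KKM}). Molev studied this algebra for any number of generators \cite{Mo}. Recently Dotsenko, Mashurov and Sartayev proved that all invariant operations on vector fields on the line are Lie polynomials \cite{DMS}. Much less is known in dimension $n\geq 2$. Counting differential monomials bounds the logarithm of the dimension by $O(m^{n/(n+1)})$, but we are not aware of any asymptotic formula. The aim of this paper is to solve this problem and its multilinear counterpart in all dimensions.

The multilinear counterpart concerns the codimensions $c_m(\g)$ of a Lie algebra $\g$ and its PI-exponent $\Exp\g=\lim c_m(\g)^{1/m}$. Giambruno and Zaicev proved that the exponent of an associative PI-algebra exists and is an integer (see \cite{GZ}), and Zaicev did the same for finite-dimensional Lie algebras \cite{Za}. For the algebra $W_n$ of polynomial vector fields, the upper bound $n(n+1)(1+1/n)^n$ goes back to Razmyslov (see \cite{Ra}, \cite{M1}), and it is known that $\Exp W_1=4$. S.~S.~Mishchenko showed that the lower and upper limits for $W_2$ lie between $13.1$ and $13.5$ \cite{M2}. To our knowledge, the existence and the value of the exponent have remained open for every simple Lie algebra of Cartan type other than $W_1$.

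Our use of leading terms resembles an idea used by Billig and Nilsson to prove simplicity of tensor modules on a sphere \cite{BN}. They compare the action of a vector field $f\mu$ with $f$ times the action of $\mu$. The difference is linear over functions, so it turns a question about a Lie algebra into commutative algebra. A Lie algebra generated by a few vector fields is not closed under multiplication by functions, and there this difference cannot be formed. We recover it instead as a leading term. That Lie polynomials in vector fields can act as multiplications by functions was discovered, in a different form, by Razmyslov \cite{Ra}.

We first compute the exponents for all four Cartan series (Theorem~\ref{exponents}). The known upper bound for $W_n$ turns out to be attained, so that $\Exp W_2=27/2$. The exponent of a simple Lie algebra may also be irrational, as $\Exp H_2=(11+5\sqrt5)/2$. We then turn to the Lie algebra $L$ generated by $r\geq2$ generic vector fields in dimension $n$ and prove (Theorem~\ref{growth}) that
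\[
\log\dim L_m\sim\frac{n+1}{n}\left(\frac{n^2(r-1)\,\zeta(n+1)}{w_1\cdots w_n}\right)^{\frac1{n+1}}m^{\frac n{n+1}}.
\]
Here $w_1,\ldots,w_n$ are the $n$ smallest degrees in a homogeneous basis of the free Lie algebra of rank $r$.

The proofs combine leading terms with an entropy count in the first case, and with nilpotent approximation of vector fields in the second. The only deep result that we quote is a Tauberian theorem of Hardy and Ramanujan.

\section{Generalities}

Let $\kk$ be a field of characteristic zero, let $A=\kk[t_1,\ldots,t_n]$ and $W_n=\Der A$. We write a vector field as $x=\sum_a x^a\del_a$, and $x(0)\in\kk^n$ is its value at the origin. The standard basis of $\bb{Z}^n$ is $e_1,\ldots,e_n$, and $\one=e_1+\cdots+e_n$. A subalgebra of $W_n$ is {\bf transitive} if the values of its elements at the origin span $\kk^n$.

Let $P_m$ be the space of multilinear Lie polynomials in $z_1,\ldots,z_m$. The {\bf codimension} $c_m(\g)$ is the dimension of the quotient of $P_m$ by the subspace of identities of $\g$.

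\subsection*{Cartan Type Algebras}
For $n\geq2$ the algebra $S_n\subset W_n$ consists of the fields with zero divergence. For $s\geq1$ and $1\leq a\leq s$ put $a^*=a+s$ and $(a^*)^*=a$. The algebra $H_{2s}\subset W_{2s}$ consists of the Hamiltonian fields
\[
\Ham_f=\sum_{a=1}^s(\del_af\,\del_{a^*}-\del_{a^*}f\,\del_a).
\]
For $n=2s+1$ put $E=\sum_{a\leq 2s}t_a\del_a$. The algebra $K_n\subset W_n$ consists of the contact fields
\[
\Con_f=\Ham_f+(2f-Ef)\,\del_n+(\del_nf)\,E,\qquad f\in A.
\]
All these algebras are transitive.

\subsection*{The Function-Linear Part of the Bracket}
For $f\in A$ and $\eta,\mu\in W_n$ we have
\[
\tag{1}[\eta,f\mu]-f[\eta,\mu]=\eta(f)\,\mu .
\]
Up to sign, the map $\eta\mapsto\eta(f)\mu$ is the operator of \cite{BN} in the case of the adjoint module. It involves no derivatives of $\eta$. If the derivatives of $f$ are made to dominate, then the right side of (1) is the leading term of $[\eta,f\mu]$, and bracketing with $\eta$ becomes multiplication by a coefficient of $\eta$. Lemmas~\ref{tree} and~\ref{products} below are two precise forms of this observation.

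\subsection*{Values at the Origin}
As in \cite{BN}, we can lower the order of vanishing by applying derivations.

\begin{lemma}\label{vanish}
Let $\g\subset W_n$ be transitive and let $I\subset W_n$ be a subspace with $[\g,I]\subset I$. If all elements of $I$ vanish at the origin, then $I=0$.
\end{lemma}
\begin{proof}
Otherwise take a nonzero $x\in I$ with the least order of vanishing $k\geq1$. The part of $x$ with coefficients of degree $k$ has a nonzero derivative in some direction $v$. Choose $y\in\g$ with $y(0)=v$. Then $[y,x]\in I$ vanishes to order exactly $k-1$, a contradiction.
\end{proof}

Fix real numbers $0<q_1,\ldots,q_n<1$. Give $t^\beta\del_a$ the weight $q^{\beta-e_a}=q_a^{-1}\prod_bq_b^{\beta_b}$, and let $\|x\|$ be the largest weight of a monomial field occurring in $x$.

\begin{prop}\label{upper}
Let $\mathcal B$ be a basis of a transitive subalgebra $\g\subset W_n$, and let $Z=\sum_{b\in\mathcal B}\|b\|$. Then $c_m(\g)\leq nZ^m$.
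\end{prop}
\begin{proof}
The values of $\ell\in P_m$ on $\g$ span an ideal. By Lemma~\ref{vanish}, $\ell$ is an identity as soon as $\ell(b_1,\ldots,b_m)(0)=0$ for all $b_j\in\mathcal B$. We have $\|[x,y]\|\leq\|x\|\,\|y\|$, and $\|x\|>1$ whenever $x(0)\neq0$. So it is enough to test the tuples with $\prod_j\|b_j\|>1$. There are at most $Z^m$ of these, and each imposes $n$ linear conditions on $\ell$.
\end{proof}

\section{A class of Lie monomials}

We call $\pi=(a,\beta)$, where $1\leq a\leq n$ and $\beta\in\bb{N}^n$, a {\bf pair of colour} $a$. Its degree is $\deg\pi=\beta-e_a\in\bb{Z}^n$, and it defines the functional
\[
\varphi_\pi(x)=(\del^\beta x^a)(0)
\]
on $W_n$. Let $\Phi$ be the span of these functionals.

We use the usual symbolic method. Let $v_j$ and $\xi_j$ be vectors of $n$ commuting variables, and put $\xi_I=\sum_{j\in I}\xi_j$. Suppose that $\ell$ is multilinear in $z_j$, $j\in I$. Substituting $z_j=e^{\langle\xi_j,t\rangle}\sum_av_j^a\del_a$ gives $e^{\langle\xi_I,t\rangle}\,\widetilde\ell$, where the {\bf symbol} $\widetilde\ell$ is a vector of polynomials in the $v_j$ and $\xi_j$. If $\ell$ and $\ell'$ involve disjoint sets of indices $I$ and $J$, then
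\[
\tag{2}\widetilde{[\ell,\ell']}=\langle\xi_J,\widetilde\ell\,\rangle\,\widetilde{\ell'}-\langle\xi_I,\widetilde{\ell'}\,\rangle\,\widetilde\ell .
\]
We identify the monomial $\prod_jv_j^{a_j}\xi_j^{\beta_j}$ with $\bigotimes_j\varphi_{(a_j,\beta_j)}\in\Phi^{\otimes m}$. For $\ell\in P_m$ the first coordinate of $\widetilde\ell$ then becomes the multilinear form $\ell(x_1,\ldots,x_m)^1(0)$. The {\bf height} of the above monomial is $\sum_jj|\beta_j|$.

A {\bf tree} on $\{1,\ldots,m\}$ will mean a function $p$ which assigns to each $j<m$ a parent $p(j)$ with $j<p(j)\leq m$. The expansion of brackets in rooted trees is familiar from the theory of pre-Lie algebras \cite{CL}.

\begin{lemma}\label{tree}
For every tree $p$ there is a Lie monomial $\ell_p\in P_m$ such that
\[
\widetilde{\ell_p}=\prod_{j<m}\langle\xi_{p(j)},v_j\rangle\,v_m+\text{terms of smaller height}.
\]
\end{lemma}
\begin{proof}
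Define inductively $\ell_j=[\ell_{j_1},[\ell_{j_2},\ldots[\ell_{j_k},z_j]\ldots]]$, where $j_1,\ldots,j_k$ are the children of $j$, and put $\ell_p=\ell_m$. In each of the displayed brackets the largest index is $j$, and it occurs in the right factor. Hence the part of greatest height in (2) is obtained by dropping the second term, replacing $\xi_J$ by $\xi_j$, and keeping the parts of greatest height in the two symbols. The claim follows by induction.
\end{proof}

\section{A lower bound for codimensions}

A vector $\theta\in\bb{Z}^n$ defines a grading of $W_n$ in which $t^\beta\del_a$ has degree $\langle\theta,\beta-e_a\rangle$. We call $\theta$ {\bf admissible} for a subalgebra $\g$ if $\g$ is a graded subspace. Admissible vectors form a group. We impose two conditions on $\g$:
\begin{enumerate}
\item[(a)] The vector $\one$ is admissible, and for each $a$ there is an admissible vector $\lambda_a$ whose $a$-th coordinate is strictly larger than its other coordinates.
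\item[(b)] All functionals $\varphi_{(a,0)}$ and $\varphi_{(1,\beta)}$ are nonzero on $\g$.
\end{enumerate}

Two pairs belong to the same {\bf class} if their functionals are nonzero and proportional on $\g$. We call a probability measure $\mu$ on the set of pairs {\bf balanced} if the following holds:
\begin{itemize}
\item the functionals of the pairs in its support, taken one from each class, are nonzero and linearly independent on $\g$;
\item $\sum_\pi\mu(\pi)\deg\pi=0$, where the series converges absolutely.
\end{itemize}
We write $\Ent\mu=-\sum_c\mu(c)\log\mu(c)$, with the sum taken over classes.

\begin{prop}\label{lower}
Let $\g\subset W_n$ satisfy {\rm(a)} and {\rm(b)}, and let $\mu$ be a balanced measure with finite entropy. Then $\liminf c_m(\g)^{1/m}\geq e^{\Ent\mu}$.
\end{prop}
\begin{proof}
We shall place the variables on a lattice, in such a way that the position of the parent of a variable selects one term of the product $\langle\xi_{p(j)},v_j\rangle$.

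\smallskip
\emph{A list of pairs.} Fix $\eps>0$. Restrict $\mu$ to a large finite set, normalize, and approximate the result by a measure with rational values. The mean degree changes arbitrarily little, and by Fatou's lemma so does the lower bound for the entropy. By Stirling's formula we obtain a list of $M\geq1/\eps$ pairs from the support of $\mu$, with repetitions, which has two properties. First, the permutations of the list give
\[
Q\geq e^{M(\Ent\mu-\eps)}
\]
different sequences of classes. Second, let $\alpha_a$ be the number of pairs of colour $a$ in the list, and let $\sigma_a$ be the sum of the numbers $\beta_a$ over the list. Then
\[
\sum_a|\sigma_a-\alpha_a|\leq\eps M .
\]

\emph{The vertices.} Let $B=\{1,\ldots,T\}^n$. For $k\in B$ put $\nu(k,a)=\min(\alpha_a,\sigma_a)$ if $k_a>1$, and $\nu(k,a)=0$ if $k_a=1$. We take the following vertices, each of which, apart from the root, has a position in $\bb{Z}^n$:
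\begin{itemize}
\item $M$ main vertices at each position $k\in B$;
\item for each $k\in B$ and each $a$, a set of $\sigma_a-\nu(k,a)$ leaves at position $k-e_a$ and one collector at position $k+e_a$, all said to belong to $(k,a)$;
\item one root.
\end{itemize}
There are at most $\eps MT^n+(1+\eps)MT^{n-1}$ leaves, and there are $nT^n\leq n\eps MT^n$ collectors. So for large $T$ the number of vertices is at most $(1+(n+2)\eps)MT^n$. Given a large $m$, choose the largest $T$ for which this bound does not exceed $m$, and add spare vertices at position $0$ to bring the total to $m$. Number the vertices so that the sum of the coordinates of the position does not decrease and the root comes last.

\smallskip
\emph{The trees.} An arrangement is a distribution of the list among the main vertices at $k$, chosen independently for each $k\in B$. A main vertex carrying $(a,\beta)$ has colour $a$, and we say that it has $\beta_b$ slots of colour $b$ for every $b$.

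Given an arrangement, we build a tree $p$. There are $\sigma_a$ slots of colour $a$ at position $k$. Fill $\nu(k,a)$ of them with distinct main vertices of colour $a$ from position $k-e_a$, and fill the rest with the leaves belonging to $(k,a)$. The parent of a vertex that fills a slot is the owner of the slot. Each unused main vertex of colour $a$ at position $k$ has as its parent the collector belonging to $(k,a)$. The parent of every collector and of every spare vertex is the root. Our numbering guarantees that $p(j)>j$.

\smallskip
\emph{The leading terms.} For a vertex $j$ at position $k$ put $\theta_j=\sum_ak_a\lambda_a$. For the root take $\theta_m$ to be so large a multiple of $\lambda_1$ that the first coordinate of $\theta_m-\theta_j$ is strictly the largest, for all $j<m$. Grade $\Phi^{\otimes m}$ by giving $\varphi_\pi$ in the $j$-th factor the degree $\langle\theta_j+Rj\one,\deg\pi\rangle$, where $R$ is a large integer. All the vectors $\theta_j+Rj\one$ are admissible. Hence the kernel of the restriction of multilinear forms to $\g$ is graded, and the restricted forms inherit the grading.

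For $R$ large, monomials of greater height in $\widetilde{\ell_p}$ have greater degree. By Lemma~\ref{tree}, the top component of the first coordinate of $\widetilde{\ell_p}$ is that of
\[
v_m^1\prod_{j<m}\Big(\sum_b\xi_{p(j)}^bv_j^b\Big).
\]
Up to a constant independent of $b$, the degree of $\xi^b_{p(j)}v^b_j$ is the $b$-th coordinate of $\theta_{p(j)}-\theta_j$. It is greatest exactly at $b=a$ for an edge from $k$ to $k+e_a$, and exactly at $b=1$ for an edge to the root.

Thus the top component is a pure tensor. Its factor at a main vertex carrying $\pi$ is $\varphi_\pi$. Its factors at the other vertices have the form $\varphi_{(a,0)}$ or $\varphi_{(1,\beta)}$. They do not depend on the arrangement, and they are nonzero on $\g$ by (b).

Since $\mu$ is balanced, arrangements with different sequences of classes give top components that are linearly independent on $\g$. The corresponding monomials $\ell_p$ are then linearly independent modulo the identities of $\g$. So $c_m(\g)\geq Q^{T^n}$, and
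\[
\liminf\frac{\log c_m(\g)}m\geq\frac{\Ent\mu-\eps}{1+(n+2)\eps}.
\]
It remains to let $\eps$ tend to zero.
\end{proof}

\section{Exponents of the Cartan type algebras}

\begin{thm}\label{exponents}
The PI-exponent of every Lie algebra in the four Cartan series exists, and
\begin{align*}
\Exp W_n&=\frac{(n+1)^{n+1}}{n^{n-1}},\\
\Exp S_n&=\frac1{q^2(1-q)^{n-1}},\quad\text{where } 0<q<1 \text{ and } q+q^{-1}=n+1,\\
\Exp H_{2s}&=\min_{0<q<1}\frac{(1-q)^{-2s}-1}{q^2},\\
\Exp K_{2s+1}&=\Big(1+\sqrt{1+\Exp H_{2s}}\,\Big)^2 .
\end{align*}
\end{thm}
\begin{proof}
In each case we choose the numbers $q_a$ and a basis, so that Proposition~\ref{upper} gives an upper bound $Z$. We then find a balanced measure $\mu$ for which the class of each $\pi$ in the support has measure $q^{\deg\pi}/Z$. As the mean degree is zero, such a measure has $\Ent\mu=\log Z$, and Proposition~\ref{lower} gives the matching lower bound.

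\smallskip
\emph{The algebras $W_n$ and $S_n$.} Every vector is admissible, and we take $\lambda_a=e_a$. For $W_n$ we use all pairs. For $S_n$ we omit the pairs $(n,\beta)$ with $\beta_n>0$. A field with zero divergence is uniquely determined by $x^1,\ldots,x^{n-1}$ and $x^n|_{t_n=0}$, and these may be arbitrary. So in both cases the chosen functionals are dual to a basis of $\g$ that is homogeneous for the $\bb{Z}^n$-grading, and (b) holds. The sum $Z=\sum_\pi q^{\deg\pi}$ equals, respectively,
\[
\frac{\sum_aq_a^{-1}}{\prod_a(1-q_a)}\qquad\text{and}\qquad\frac{\sum_aq_a^{-1}-1}{\prod_a(1-q_a)} .
\]
For $\mu(\pi)=q^{\deg\pi}/Z$, the $a$-th coordinate of the mean degree is $q_a\,\del\log Z/\del q_a$. Take all $q_a$ equal to the number $q$ that minimizes $Z(q,\ldots,q)$. By the symmetry of $Z$ these coordinates are equal, and their sum is zero. Hence $\mu$ is balanced.

For $W_n$ the minimum of $nq^{-1}(1-q)^{-n}$ is at $q=1/(n+1)$. For $S_n$ the minimum of $(n-q)q^{-1}(1-q)^{-n}$ is at the point where $q(n-q)=1-q$. This gives the first two formulas.

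\smallskip
\emph{The algebra $H_{2s}$.} Condition (a) holds with $\lambda_a=e_a-e_{a^*}$, and (b) is clear. With all $q_a$ equal to $q$, the basis $\Ham_{t^\gamma}$, $\gamma\neq0$, gives
\[
Z=h(q)=q^{-2}\big((1-q)^{-2s}-1\big).
\]
Let $q$ minimize $h$. Choose $\gamma\neq0$ with probability $q^{|\gamma|-2}/h(q)$, then an index $c$ with probability $\gamma_c/|\gamma|$, and let $\mu$ be the distribution of the pair $\pi=(c^*,\gamma-e_c)$.

We have $\varphi_\pi(\Ham_f)=\pm\del^\gamma f(0)$. So the classes correspond to the vectors $\gamma$, and their functionals are independent. The equation $h'(q)=0$ says that the mean of $|\gamma|$ is $2$. By symmetry the mean of $\gamma$ is $\one/s$, while the means of $e_c$ and $e_{c^*}$ are both $\one/(2s)$. Since $\deg\pi=\gamma-e_c-e_{c^*}$, the measure is balanced.

\smallskip
\emph{The algebra $K_n$, $n=2s+1$.} Keep the previous $q$, write $h=h(q)$, and put $u=1/(1+\sqrt{1+h})$. We first check that $q^2\leq u$. With $Y=(1-q)^{-2s}$, the equation $h'(q)=0$ reads $sq/(1-q)=(Y-1)/Y$. It follows that $q<1/(s+1)$ and $Y<(1+1/s)^{2s}<8$. Thus $Y+1<q^{-2}$ for $s\geq2$. The same inequality holds for $s=1$, where $q=(3-\sqrt5)/2$. Therefore
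\[
1+h=1+q^{-2}(Y-1)\leq(q^{-2}-1)^2,
\]
which is the claim.

Take $q_1=\cdots=q_{2s}=q$ and $q_n=u$. For $f=t^\gamma t_n^k$ with $\gamma\in\bb{N}^{2s}$ we have
\[
\Con_f=\Ham_f+(2-|\gamma|)\,t^\gamma t_n^k\,\del_n+k\,t^\gamma t_n^{k-1}E .
\]
The first term has weight $q^{|\gamma|-2}u^k$ and vanishes only if $\gamma=0$. The other two have weight $q^{|\gamma|}u^{k-1}$. As $q^2\leq u$, we get
\[
\tag{3}Z=\frac{h+u^{-1}}{1-u}=\frac1u+\frac{1+h}{1-u}=\big(1+\sqrt{1+h}\,\big)^2 .
\]
Note that our $u$ minimizes this expression for fixed $h$.

For the lower bound we use the grading defined by $\one$. The lowest component of $\Con_f$ is $\Ham_f$ if $\gamma\neq0$, and it is $\Con_f$ itself if $\gamma=0$. These components are linearly independent. So they span the associated graded algebra $\g\subset W_n$ of $K_n$. Every multilinear identity of $K_n$ holds in $\g$, and hence $c_m(K_n)\geq c_m(\g)$. The algebra $\g$ satisfies (b), and it satisfies (a) with $\lambda_a=e_a-e_{a^*}$ for $a<n$ and $\lambda_n=e_n$.

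Choose $(\gamma,k)$ with probability $q^{|\gamma|-2}u^k/Z$ if $\gamma\neq0$, and with probability $u^{k-1}/Z$ if $\gamma=0$. For $\gamma=0$ take the pair $(n,ke_n)$. For $\gamma\neq0$ take the pair $(c^*,\gamma-e_c+ke_n)$, with $c$ chosen as in the Hamiltonian case. We make one exception: if $\gamma=e_a+e_{a^*}$ with $a\leq s$, we always take $c=a$. This does not change the degree of the pair. Let $\mu$ be the resulting measure.

An element of $\g$ is uniquely written as $\Ham_f+\Con_g$ with $f\in(t_1,\ldots,t_{2s})A$ and $g\in\kk[t_n]$. The functionals of our pairs take on it the values $2g^{(k)}(0)$ and $\pm\del^\gamma\del_n^kf(0)$. In the exceptional case $g^{(k+1)}(0)$ is added to the second value. So the classes correspond to the indices $(\gamma,k)$, and their functionals are independent. The first $2s$ coordinates of the mean degree vanish by the Hamiltonian case. The last one vanishes because $u$ is a critical point of (3). Thus $\mu$ is balanced.
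\end{proof}

\begin{rmk}
We get $\Exp S_2=\Exp H_2=(11+5\sqrt5)/2$, the fifth power of the golden ratio. For contact fields the usual grading, in which $t_n$ has degree $2$, does not give the right answer. For $K_3$ it gives the upper bound $20.42$, while $\Exp K_3\approx20.04$.
\end{rmk}

\section{Generic vector fields}

Fix $n\geq1$ and $r\geq2$. Let $\JJ$ be the polynomial ring in the variables $F_i^{a,\beta}$, where $1\leq i\leq r$, $1\leq a\leq n$ and $\beta\in\bb{N}^n$. It has commuting derivations $\del_b$ given by $\del_bF_i^{a,\beta}=F_i^{a,\beta+e_b}$. The {\bf generic vector fields} $x_i=\sum_aF_i^{a,0}\del_a$ generate a Lie algebra $L=\bigoplus_mL_m$, graded by $\deg x_i=1$.

Let $\LL$ be the free Lie algebra on $z_1,\ldots,z_r$. For $\ell\in\LL$ we denote by $\ell^a\in\JJ$ the coefficients of its image in $L$. A tuple $y=(y_1,\ldots,y_r)$ of formal vector fields defines the point $F_i^{a,\beta}=\del^\beta y_i^a(0)$, and the value of $\ell^a$ at this point is $\ell(y)^a(0)$. Thus $L$ is the free algebra of rank $r$ in the variety generated by $W_n$.

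Choose a homogeneous basis $b_1=z_1,b_2,\ldots$ of $\LL$, ordered by degree, and put $w_a=\deg b_a$. For $r=2$ these degrees are $1,1,2,3,3,4,4,4,\ldots$. Let $W^{(j)}$ be the span of the fields $t^\beta\del_a$ with $\langle w,\beta\rangle-w_a=j$. Since $w_1=1$, counting lattice points in a simplex gives
\[
\tag{4}\dim W^{(j)}\sim\frac{n}{w_1\cdots w_n}\cdot\frac{j^{n-1}}{(n-1)!}\qquad(j\to\infty).
\]

\subsection*{The Nilpotent Model}
The span $\LL'$ of the $b_k$ with $k>n$ lies in degrees $\geq w_n$ and contains all components of degree $>w_n$. It is therefore an ideal, and $\LL/\LL'$ is a graded nilpotent Lie algebra of dimension $n$. Consider its unipotent group in exponential coordinates $t_1,\ldots,t_n$.

The left-invariant vector fields give a homomorphism $\ell\mapsto\hat\ell$ from $\LL$ to $W_n$ with kernel $\LL'$. It maps $\LL_d$ into $W^{(-d)}$, and the fields $\hat b_1,\ldots,\hat b_n$ form an $A$-basis of $W_n$. The right-invariant fields give a second $A$-basis $\rho_1,\ldots,\rho_n$, and they commute with all $\hat\ell$.

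The next lemma is the formal version of the existence of privileged coordinates (cf.\ \cite{He}, \cite{Be}). We include a proof.

\begin{lemma}\label{normal}
Let $y$ be a tuple of formal vector fields such that the vectors $b_a(y)(0)$, $a\leq n$, are linearly independent. After a formal change of coordinates we have $y_1=\del_1$ and $y_i\in\prod_{j\geq-1}W^{(j)}$ for all $i$.
\end{lemma}
\begin{proof}
Let $U(\LL)$ act on $\kk[[t]]$ through $y$, and write $b^\beta=b_n^{\beta_n}\cdots b_1^{\beta_1}$. By the Leibniz rule, the map
\[
f\mapsto\sum_\beta(b^\beta f)(0)\,\frac{t^\beta}{\beta!}
\]
is a continuous endomorphism of the algebra $\kk[[t]]$. Its linear part is invertible, so it is an automorphism. After conjugating $y$ by it, we have $y_1=\del_1$ and $(b^\beta f)(0)=(\del^\beta f)(0)$ for all $f$ and $\beta$.

For each $k>n$, subtract from $b_k$ a linear combination of $b_1,\ldots,b_n$ so that the result $b_k'$ acts by a field vanishing at the origin. The top homogeneous components of the new basis again form a basis of $\LL$. By the Poincar\'e--Birkhoff--Witt theorem, the elements of $U(\LL)$ of degree at most $d$ are spanned by the monomials $b'_{k_1}\cdots b'_{k_l}b^\beta$ of degree at most $d$.

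Apply such a monomial to $t_a$ and evaluate at the origin. The result is zero unless $l=0$ and $\beta=e_a$. So every element of degree less than $w_a$ sends $t_a$ to a series vanishing at the origin. Taking the element $b^\beta z_i$, we get $\del^\beta y_i^a(0)=0$ whenever $\langle w,\beta\rangle+1<w_a$.
\end{proof}

\subsection*{Independent Coefficients}
We put
\[
C=\frac{n(r-1)}{w_1\cdots w_n}.
\]

\begin{lemma}\label{independent}
There are homogeneous elements $\ell_\nu\in\LL$ and indices $a_\nu$ such that the coefficients $\ell_\nu^{a_\nu}\in\JJ$ are algebraically independent, and the number of $\nu$ with $\deg\ell_\nu\leq k$ is asymptotic to $Ck^n/n!$.
\end{lemma}
\begin{proof}
For $y\in W_n^r$ let $D_y\ell$ be the derivative of $\ell(\hat z_1+\eps y_1,\ldots,\hat z_r+\eps y_r)$ at $\eps=0$. Then
\[
\tag{5}D_y[\ell,\ell']=[\hat\ell,D_y\ell']-[\hat\ell',D_y\ell].
\]
The differential of the polynomial $\ell^a$ at the point $\hat z$ is the functional $y\mapsto(D_y\ell)^a(0)$. Put $V_j=(W^{(j-1)})^r$. For $y\in V_j$ we have $D_y\LL_d\subset W^{(j-d)}$. So for $\ell\in\LL_d$ this differential vanishes on all $V_j$ with $j\neq d-w_a$.

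Suppose that $y\in V_j$ is annihilated by all these differentials. By (5), the space $D_y\LL'$ is stable under the transitive algebra of the fields $\hat\ell$. Its elements vanish at the origin, so $D_y\LL'=0$ by Lemma~\ref{vanish}. Hence there are polynomial $1$-forms $\omega_c$ such that $D_y\ell=\sum_c\omega_c(\hat\ell)\rho_c$. Now (5) says that $d\omega_c=0$, and so $\omega_c=df_c$ with $f_c\in A$. For $y_0=\sum_cf_c\rho_c$ we get $y_i=D_yz_i=[\hat z_i,y_0]$, and here $y_0$ may be replaced by its component in $W^{(j)}$.

Thus the common kernel of the differentials on $V_j$ has dimension at most $\dim W^{(j)}$. For each $j\geq1$ we can therefore select
\[
\max\big(0,\ r\dim W^{(j-1)}-\dim W^{(j)}\big)
\]
coefficients $\ell^a$, with $\deg\ell=j+w_a$, whose differentials are linearly independent. Different $j$ correspond to different summands $V_j$, so the differentials of all the selected coefficients are linearly independent. Hence the coefficients are algebraically independent. Their number is given by (4).
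\end{proof}

\subsection*{Products of Coefficients}
We now use (1) to find products of coefficients inside $L$.

\begin{lemma}\label{products}
Let $N\geq1$, let $0\leq s_1,\ldots,s_n\leq N$, and let $0\leq e\leq m-4n^2N$. Then $\dim L_m$ is at least the dimension of the span of all products
\[
\prod_{a=1}^n\prod_{i=1}^{s_a}\ell_{a,i}^{\,a}\in\JJ,
\]
where the $\ell_{a,i}\in L$ are homogeneous of degree at most $N$ and $\sum_{a,i}\deg\ell_{a,i}=e$.
\end{lemma}
\begin{proof}
The {\bf order} of an element of $\JJ$, or of a vector field over $\JJ$, is the largest $|\beta|$ among the variables occurring in it. Elements of $L_d$ have order less than $d$. Suppose that $Y$ has order at most $k$ and that $\ell$ has order less than $k$. In
\[
[\ell,Y]^b=\sum_c\ell^c\,\del_cY^b-\sum_cY^c\,\del_c\ell^b
\]
the second sum has order at most $k$. So $[\ell,Y]$ has order at most $k+1$, and
\[
\tag{6}\frac{\del[\ell,Y]^b}{\del F_2^{b,(k+1)e_a}}=\ell^a\,\frac{\del Y^b}{\del F_2^{b,ke_a}} .
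\]
The field $[x_1,x_2]$ has order $1$, and $\del[x_1,x_2]^b/\del F_2^{b,e_a}=x_1^a$.

Put $N_a=3aN$ for $a<n$, and define $N_n$ by $e+\sum_a(N_a+1)=m$. The bound on $e$ gives $N_n\geq3nN$. Define
\[
Y_a=\ad Y_{a-1}\,\ad\ell_{a,1}\cdots\ad\ell_{a,s_a}\,(\ad x_1)^{N_a}x_2,
\]
where the factor $\ad Y_0$ is omitted. Then $Y_n\in L_m$. Put $k_1=N_1+s_1$, and $k_a=N_a+s_a+1$ for $a>1$. Since $k_{a-1}<N_a$, formula (6) applies at every step. It shows that $Y_a$ has order at most $k_a$ and that, for every $b$,
\[
\frac{\del Y_a^b}{\del F_2^{b,k_ae_a}}=Y_{a-1}^a\,G_a,\qquad G_a=(x_1^a)^{N_a}\prod_{i=1}^{s_a}\ell_{a,i}^{\,a},
\]
with the convention $Y_0^1=1$.

Each $G_a$ has order less than $N$. Differentiate $Y_n^1$ with respect to $F_2^{1,k_ne_n}$, and then with respect to $F_2^{a+1,k_ae_a}$ for $a=n-1,\ldots,1$. The result is $G_1\cdots G_n$. This operation is a linear map $L_m\to\JJ$ that does not depend on the $\ell_{a,i}$. Its image contains all the products in the statement, multiplied by the fixed nonzero element $\prod_a(x_1^a)^{N_a}$.
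\end{proof}

\subsection*{Counting Monomials}
We use the following Tauberian theorem of Hardy and Ramanujan \cite{HR}. If $a_j\geq0$ and $\log\sum_ja_je^{-\tau j}\sim B\tau^{-n}$ as $\tau\to0^+$, where $B>0$, then
\[
\log\sum_{j\leq m}a_j\sim\frac{n+1}n\,(nB)^{\frac1{n+1}}\,m^{\frac n{n+1}} .
\]
Put
\[
\kappa=\frac{n+1}n\big(nC\zeta(n+1)\big)^{\frac1{n+1}} .
\]

\begin{lemma}\label{count}
Consider commuting variables with positive integer weights $d_\nu$, where the number of $\nu$ with $d_\nu\leq k$ is asymptotic to $Ck^n/n!$. Let $p(m)$ be the number of monomials of weight at most $m$. Then $\log p(m)\sim\kappa\,m^{n/(n+1)}$.
\end{lemma}
\begin{proof}
By partial summation, $\sum_\nu e^{-\tau d_\nu}$ is asymptotic to $C\tau^{-n}$ as $\tau\to0^+$, and it is at most a constant times $\tau^{-n}$ for all $\tau>0$. Dominated convergence gives
\[
\log\prod_\nu(1-e^{-\tau d_\nu})^{-1}=\sum_{j\geq1}\frac1j\sum_\nu e^{-j\tau d_\nu}\sim C\zeta(n+1)\,\tau^{-n},
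\]
and the Tauberian theorem applies.
\end{proof}

\begin{thm}\label{growth}
Let $L$ be the Lie algebra generated by $r\geq2$ generic vector fields in dimension $n\geq1$. Then
\[
\log\dim L_m\sim\frac{n+1}{n}\left(\frac{n^2(r-1)\,\zeta(n+1)}{w_1\cdots w_n}\right)^{\frac1{n+1}}m^{\frac n{n+1}} .
\]
\end{thm}
\begin{proof}
The right side is $\kappa\,m^{n/(n+1)}$. We begin with the upper bound. Let $\Sigma$ be the set of tuples $y$ with $y_1=\del_1$ and $y_i\in\prod_{j\geq-1}W^{(j)}$. Suppose that $\ell\in\LL_m$ satisfies $\ell(y)(0)=0$ for all $y\in\Sigma$. Vanishing at the origin does not depend on the coordinates. So by Lemma~\ref{normal} the polynomials $\ell^a$ vanish wherever $\det(b_c^a)_{a,c\leq n}$ does not. This determinant is nonzero at $\hat z$, and hence $\ell^a=0$ for all $a$. Thus an element of $L_m$ is determined by the restrictions of its coefficients to $\Sigma$.

These restrictions are polynomials of degree at most $m$ in the Taylor coefficients of $y_2,\ldots,y_r$. Give the weight $j+1$ to the Taylor coefficients that come from $W^{(j)}$. Since $y_1\in W^{(-1)}$ and $\del_a\in W^{(-w_a)}$, the restriction of $\ell^a$ is homogeneous of weight $m-w_a$. There is a finite number $c$ of variables of weight zero, and by (4) the remaining variables satisfy the hypothesis of Lemma~\ref{count}. So $\dim L_m\leq n(m+1)^c\,p(m)$, which proves the upper bound.

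For the lower bound take the coefficients from Lemma~\ref{independent} as variables, with weights $d_\nu=\deg\ell_\nu$. Put
\[
\delta=\frac1{2n+2},\qquad N=\lceil m^{1-\delta}\rceil,\qquad m'=m-4n^2N\sim m .
\]
Let $p^*$ be the number of monomials of weight at most $m'$ that involve only variables with $m^\delta\leq d_\nu\leq N$.

There are $O(m^{n\delta})$ variables with $d_\nu<m^\delta$, and each occurs with exponent at most $m$. A monomial of weight at most $m$ has at most $m^\delta$ factors with $d_\nu>N$, and these are chosen from $O(m^n)$ variables. Therefore
\[
\log p^*\geq\log p(m')-O(m^{n\delta}\log m)=(\kappa-o(1))\,m^{n/(n+1)} .
\]

A monomial counted by $p^*$ has at most $m^{1-\delta}\leq N$ factors. Group these monomials by their weight $e$ and by the numbers $s_a$ of factors with $a_\nu=a$. There are at most $(m+1)(N+1)^n$ groups. The monomials in one group are linearly independent products of the kind considered in Lemma~\ref{products}. Hence
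\[
\dim L_m\geq\frac{p^*}{(m+1)(N+1)^n},
\]
and the theorem follows.
\end{proof}

For $n=1$ and $r=2$ we recover the constant $\pi\sqrt{2/3}$ of \cite{KK}. Both theorems apply to the algebras studied in \cite{BN}.

\begin{cor}
Let $X$ be a smooth irreducible affine variety of dimension $n\geq1$ over an algebraically closed field of characteristic zero, and let $\mathcal V_X$ be its Lie algebra of vector fields. Then $\Exp\mathcal V_X=(n+1)^{n+1}/n^{n-1}$, and the relatively free algebras of $\mathcal V_X$ grow as in Theorem~\ref{growth}. For the sphere $\bb{S}^2$ the exponent is $27/2$, and the relatively free algebra of rank $r\geq2$ satisfies
\[
\log\dim L_m\sim\tfrac32\big(4(r-1)\zeta(3)\big)^{1/3}m^{2/3}.
\]
\end{cor}
\begin{proof}
Local parameters at a point embed $\mathcal V_X$ into the algebra of formal vector fields in $n$ variables. The image is dense, because $\mathcal V_X$ is the module of sections of the tangent bundle of an affine variety. The subalgebra $W_n$ is dense as well. Each Taylor coefficient of the value of a Lie polynomial depends on finitely many Taylor coefficients of its arguments. So $\mathcal V_X$ and $W_n$ have the same identities, and Theorems~\ref{exponents} and~\ref{growth} apply.
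\end{proof}

\end{document}
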